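\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tphi}{\tilde{\phi}^{o}}

\begin{document}
\title[An anti-involution and parahoric-metaplectic duality]{An anti-involution of the affine Hecke algebra and parahoric-metaplectic duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venkateswaran proved that the components of a metaplectic spherical Whittaker function on $GL_r$ are non-metaplectic parahoric Whittaker functions, as conjectured by Brubaker, Buciumas, Bump and Gustafsson. She also proved a parallel duality for (anti-)symmetric quasi-polynomials. We give a short proof of both theorems, with all constants, and of their versions for arbitrary root systems. The two sides of each duality are computed by the same product in the affine Hecke algebra, read once from the left and once from the right.
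\end{abstract}
\maketitle

\section{Introduction}

Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG21} discovered, using solvable lattice models, that certain spherical Whittaker functions on an $n$-fold cover of $GL_r$ agree with Iwahori Whittaker functions on $GL_r$ itself. They conjectured that the remaining ones correspond to parahoric Whittaker functions. Venkateswaran \cite{V} made this conjecture precise and proved it, together with an analogue for the quasi-polynomials of \cite{SSV2}. The purpose of this paper is to give a simpler proof of these results.

To state the first of them, let $W=S_r$, with longest element $w_0$, and let $\rho=(r-1,\dots,1,0)$. The spherical Whittaker functions $\tphi_\theta(\y;\,\cdot\,;v)$ on the cover are indexed by $\theta\in(\Z/n\Z)^r$. They are determined by their values at $\varpi^{\rho-\mu}$, where $\varpi$ is a uniformizer and $\mu\in\Z^r$ is strictly decreasing. Write $\lfloor\theta\rfloor_n$ for the representative of $\theta$ in $\{0,\dots,n-1\}^r$.

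\begin{theorem}[{\cite[Theorem 1.1]{V}}]\label{thm:A}
The function $\y^{\rho-\lfloor\theta\rfloor_n}\tphi_\theta(\y;\varpi^{\rho-\mu};v)$ is a Laurent polynomial in $\y^n$, and is zero if $\theta$ is not a permutation of $\mu$ modulo $n$. If it is such a permutation, define a weakly decreasing $\bc\in\{1,\dots,n\}^r$ and $w,w'\in W$ by
\[
-\mu\equiv w'\bc,\qquad -w_0\theta\equiv w\bc \pmod n,\qquad w',\,w_0w\in W^{\bc},
\]
and put $\lambda=\lfloor\mu/n\rfloor-\rho$. Then
\begin{align*}
w_0\Big(\y^{(\rho-\lfloor\theta\rfloor_n)/n}\,\tphi_\theta(\y^{1/n};\varpi^{\rho-\mu};v)\Big)
&=C\,\cT_w\sum_{u\in W_{\bc}}\cT_u\,\cT_{w'}^{-1}\,\y^{\lambda+\rho}\\
&=v^{\ell(w')-\ell(w_{\bc})}\,C\,\y^{\rho}\,\psi^{J_{\bc}}_{w^{\bc}}(\y;\varpi^{-\lambda}w';v^{-1}),
\end{align*}
where
\begin{equation}\label{eq:C}
C=(-1)^{\ell(w_0)}\,v^{(\ell(w)-\ell(w')+\ell(w_0))/2+\ell(w_0(W_{\bc}))}\,
\frac{h^{m,\bc}(w_0w)}{h^{m,\bc}(w')}.
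\end{equation}
\end{theorem}

Here $W_{\bc}=\langle s_j: j\in J_{\bc}\rangle$ is the stabilizer of $\bc$, with longest element $w_0(W_{\bc})$. The set $W^{\bc}$ consists of the shortest representatives of $W/W_{\bc}$, and $w=w^{\bc}w_{\bc}$ is the corresponding factorization. The $\cT_w$ are Demazure-Whittaker operators, the $\psi^J_w$ are non-metaplectic parahoric Whittaker functions, and $h^{m,\bc}(w)$ is a product of Gauss sums. These are recalled in Section \ref{sec:reps}.

The second result concerns the quasi-polynomial representation $\pi^{qp}$ of the affine Hecke algebra $\cH$ of an arbitrary root system and lattice $\Lambda$. Let $\one^\pm\in\cH$ be the (anti-)symmetrizer and put $p_y^\pm=\pi^{qp}(\one^\pm)x^y$. For $c$ in a certain subset $C^0_\Lambda$ of the closed fundamental alcove, each $f\in\F[\Lambda+Wc]$ has a unique expansion $f=\sum_{w\in W^c}\gamma^{qp}_w(f)x^{wc}$ with coefficients in $\F[\Lambda]$. Let $\pi$ be the polynomial representation and let $\iota(x^y)=x^{-y}$.

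\begin{theorem}[{\cite[Theorem 1.3 and Corollary 5.5]{V}}]\label{thm:B}
Let $c\in C^0_\Lambda$, $J=J_c$, and $y=\mu+\hat wc$ with $\mu\in\Lambda$ and $\hat w\in W^c$. For all $w\in W^c$,
\begin{align*}
\gamma^{qp}_w(p^+_y)&=t(w_0)\,w_0\,\pi\big(T^{-1}_{(w_0w)^{-1}}\one^+_JT_{\hat w^{-1}}\big)x^\mu,\\
\gamma^{qp}_w(p^-_y)&=(-1)^{\ell(w)+\ell(\hat w)}\,\frac{t(w_0(W_J))^2}{t(w_0)}\,\iota w_0\,\pi\big(T_{w_0w}\one^-_JT_{\hat w}^{-1}\big)x^{-\mu}.
\end{align*}
If $y$ is dominant, then also
\begin{align*}
\gamma^{qp}_w\big(\iota\overline E^{+}_{-y}(\mathbf t^{-1})\big)&=t(w_0)^{-1}\,w_0\,\pi\big(T^{-1}_{(w_0w)^{-1}}\big)p^{J,+}_{\hat w^{-1}\mu},\\
\gamma^{qp}_w\big(\iota\overline E^{-}_{-y}(\mathbf t^{-1})\big)&=(-1)^{\ell(w)+\ell(\hat w)}\,t(w_0(W_J))^2\,t(w_0)\,\iota w_0\,\pi(T_{w_0w})p^{J,-}_{\hat w^{-1}\mu}.
\end{align*}
\end{theorem}

In the last two formulas, $\overline E^\pm_y$ and $p^{J,\pm}_\lambda$ are $q\to\infty$ limits of, respectively, (anti-)symmetric quasi-polynomial Macdonald polynomials and Macdonald polynomials with prescribed symmetry; see Section \ref{sec:mac}.

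Our starting point is the anti-involution $*$ of $\cH$ that fixes the generators $T_i$ and $x^\lambda$. Write $h=\sum_w\gamma_w(h)T_w$ for $h\in\cH$, with $\gamma_w(h)\in\F[\Lambda]$. Each coefficient $\gamma_w$ can be moved to the top position $w_0$ by a right multiplication, and $*$ changes the top coefficient only by the action of $w_0$. These two remarks give
\begin{equation}\label{eq:idea}
\gamma_w\big(\one^\pm fT_{\hat w}\one_J^+\big)
=w_0\,\gamma_{w_0}\big(T^{-1}_{(w_0w)^{-1}}\one_J^+T_{\hat w^{-1}}f\,\one^\pm\big)
\qquad(f\in\F[\Lambda]),
\end{equation}
and this identity is the duality. On the left, the rightmost factor $\one^+_J$ selects a quasi-polynomial or metaplectic module, and $\one^\pm$ produces a spherical vector in it. On the right, the rightmost factor $\one^\pm$ selects the ordinary polynomial module, and $\one_J^+$ produces a parahoric vector in it.

The closest earlier argument is that of \cite[Section 4]{V}, from which we take the idea of studying the coefficients $\gamma_w(\one^\pm fT_{\hat w})$. There they are found from a base case and two recursions, one in $w$ and one in $\hat w$. Each recursion is derived for both signs by computing with divided differences and their conjugates under $w_0$. Sums over $W_J$ are then evaluated for each sign and each representation. Identity \eqref{eq:idea} replaces the two recursions and these sums, and its proof never uses the form of the divided difference. A different route to Theorem \ref{thm:A}, through the lattice models and color merging of \cite{ABW}, was outlined by Aggarwal, as reported in \cite{V}. The related correspondence between spherical vectors in induced modules and partially symmetric polynomials is treated in \cite[Section 7]{V} and, independently, in \cite{Sch}.

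The tools behind \eqref{eq:idea} are classical. The first remark is a form of the dual basis property of finite Hecke algebras \cite[Section 8.1]{GP}. The second is the mechanism behind the description of duals of principal series modules; see \cite{Ro} and \cite[Section 3.6]{BC}. Our contribution is the observation that together they prove the theorems above.

We use no result of \cite{V}. Apart from basic facts on Weyl groups and Hecke algebras, we quote only the formulas that describe the representations and functions in the statements. Each concerns one side of the duality alone, and each is also an input to \cite{V}. Sections \ref{sec:hecke} and \ref{sec:reps} collect this background. Section \ref{sec:core} contains the argument. Theorems \ref{thm:B} and \ref{thm:A} are read off in Sections \ref{sec:qp} and \ref{sec:met}, the latter through its version for arbitrary root systems.

\section{Hecke algebras}\label{sec:hecke}

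\subsection{Roots and parabolic subgroups}
Let $E$ be a Euclidean space and $\Phi\subset E^*$ a reduced root system, with positive roots $\Phi^+$, simple roots $\alpha_i$, coroots $\alpha^\vee\in E$ and Weyl group $W$. Put $\Pi(w)=\{\alpha\in\Phi^+: w\alpha<0\}$, so that $\ell(w)=|\Pi(w)|$. For a set $J$ of simple indices, $W_J$ is the parabolic subgroup and $W^J$ is the set of shortest representatives of $W/W_J$. Lengths add in the factorization $W=W^JW_J$. For dominant $c\in E$, put $J_c=\{j:\alpha_j(c)=0\}$, $W_c=W_{J_c}$ and $W^c=W^{J_c}$. Then $W_c$ is the stabilizer of $c$, and
\begin{equation}\label{eq:Wc}
w\in W^c\iff \alpha(c)>0\ \text{ for all }\alpha\in\Pi(w).
\end{equation}
See \cite{Hu} for these facts.

Fix a finitely generated subgroup $\Lambda\subset E$ which contains the coroots and on which all roots are integral. Let $C^0_\Lambda$ be the set of $c\in E$ such that $0\le\alpha(c)\le1$ for all $\alpha\in\Phi^+$, and such that $wc-c\in\Lambda$ implies $wc=c$. For such $c$, the points $wc$ with $w\in W^c$ are distinct modulo $\Lambda$. Moreover $\alpha(c)<1$, since $\alpha(c)=1$ would give $s_\alpha c-c=-\alpha^\vee$.

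\subsection{Affine Hecke algebras and two involutions}
Let $\F$ be a field and $\mathbf t=(t_\alpha)$ a $W$-invariant family in $\F^\times$. Put $t_i=t_{\alpha_i}$, $\delta_i=t_i-t_i^{-1}$ and $t(w)=\prod_{\alpha\in\Pi(w)}t_\alpha$. The affine Hecke algebra $\cH$ is generated by the group algebra $\F[\Lambda]$ and elements $T_i$, subject to the braid relations, the relations $(T_i-t_i)(T_i+t_i^{-1})=0$, and
\begin{equation}\label{eq:cross}
T_if-(s_if)T_i=\delta_i\nabla_if,\qquad \nabla_if=\frac{s_if-f}{x^{\alpha_i^\vee}-1}\qquad(f\in\F[\Lambda]).
\end{equation}
The elements $T_w$, defined by reduced words, form a basis of $\cH$ as a left $\F[\Lambda]$-module \cite[Section 3]{Lu}. We write $h=\sum_w\gamma_w(h)T_w$. We have $T_i^{-1}=T_i-\delta_i$, and
\begin{equation}\label{eq:right}
T_wT_i=T_{ws_i},\qquad T_{ws_i}T_i=T_w+\delta_iT_{ws_i}\qquad\text{if }\ell(ws_i)>\ell(w).
\end{equation}

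We use the standard anti-involution $*$ and the Iwahori-Matsumoto involution $\sharp$ of $\cH$. Both are $\F$-linear, and they are given by
\[
f^*=f,\quad T_i^*=T_i,\qquad\qquad f^\sharp=\iota f,\quad T_i^\sharp=-T_i^{-1}.
\]
They clearly respect the braid and quadratic relations. They respect \eqref{eq:cross} because $\nabla_is_i=-\nabla_i$ and $\iota\nabla_i\iota=1-s_i-\nabla_i$, respectively. Note that $T_w^*=T_{w^{-1}}$ and $T_w^\sharp=(-1)^{\ell(w)}T_{w^{-1}}^{-1}$.

\subsection{(Anti-)symmetrizers and the polynomial representation}
Put $\epsilon_\pm(w)=(\pm1)^{\ell(w)}t(w)^{\pm1}$ and $\one_J^\pm=\sum_{u\in W_J}\epsilon_\pm(u)T_u$. We omit $J$ when $W_J=W$. The following identities are well known:
\begin{equation}\label{eq:sym}
(\one_J^\pm)^*=\one_J^\pm,\qquad
T_u\one_J^\pm=\epsilon_\pm(u)\one_J^\pm\quad(u\in W_J),\qquad
(\one_J^\pm)^\sharp=t(w_0(W_J))^{\pm2}\,\one_J^\mp .
\end{equation}
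Indeed, the first is clear. By \eqref{eq:right}, the elements $a\in\sum_{u\in W_J}\F T_u$ with $aT_j=\epsilon_\pm(s_j)a$ for all $j\in J$ are exactly the multiples of $\one_J^\pm$. Applying $*$ gives the second identity. Applying $\sharp$ gives the third up to a scalar, which is read off from the coefficient of $T_{w_0(W_J)}$.

In the polynomial representation $\pi$ of $\cH$ on $\F[\Lambda]$, the subalgebra $\F[\Lambda]$ acts by multiplication and $\pi(T_i)=t_is_i+\delta_i\nabla_i$. It is the left ideal $\cH\one^+=\F[\Lambda]\one^+$. More precisely, for $h\in\cH$ and $f\in\F[\Lambda]$,
\begin{equation}\label{eq:poly}
hf\,\one^+=\big(\pi(h)f\big)\one^+,\qquad hf\,\one^-=\big(\iota\pi(h^\sharp)\iota f\big)\one^-.
\end{equation}
The first formula holds for generators $h$ by \eqref{eq:cross} and \eqref{eq:sym}, and the second is its image under $\sharp$.

\section{Representations and special functions}\label{sec:reps}

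\subsection{Quasi-polynomial and metaplectic representations}
The quasi-polynomial representation $\pi^{qp}$ of $\cH$ on $\F[E]$ is constructed in \cite{SSV2}. In it $\F[\Lambda]$ acts by multiplication, and
\begin{equation}\label{eq:qp}
\pi^{qp}(T_i)x^y=\kappa_{\alpha_i}(y)\,x^{s_iy}+\delta_i\,\frac{x^{y-\lfloor\alpha_i(y)\rfloor\alpha_i^\vee}-x^y}{x^{\alpha_i^\vee}-1},
\qquad
\kappa_\alpha(y)=\begin{cases}t_\alpha,&\alpha(y)\in\Z,\\ 1,&\alpha(y)\notin\Z.\end{cases}
\end{equation}

For the metaplectic representation, fix $n\ge1$ and a $W$-invariant quadratic form $\mathbf Q$ on $\Lambda$, integral on the coroot lattice. Its bilinear form satisfies $\mathbf B(\lambda,\alpha^\vee)=\mathbf Q(\alpha^\vee)\alpha(\lambda)$. Put $m(\alpha)=n/\gcd(n,\mathbf Q(\alpha^\vee))$. Then $\Phi^m=\{\alpha/m(\alpha)\}$ is a root system with Weyl group $W$ and coroots $m(\alpha)\alpha^\vee$. Let $\Lambda^m\subset\Lambda$ be any subgroup which contains these coroots and on which $\Phi^m$ is integral. Choose $g_j(\alpha)\in\F^\times$, depending only on $j\in\Z/n\Z$ and the $W$-orbit of $\alpha$, with $g_0(\alpha)=-1$ and $g_j(\alpha)g_{-j}(\alpha)=t_\alpha^{-2}$ for $j\neq0$. By \cite{SSV,SSV2}, the affine Hecke algebra of $(\Phi^m,\Lambda^m)$ has a representation $\pi^m$ on $\F[\Lambda]$ in which $\F[\Lambda^m]$ acts by multiplication and, with $m_i=m(\alpha_i)$,
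\begin{equation}\label{eq:met}
\begin{gathered}
\pi^{m}(T_i)x^\lambda=\kappa^m_{\alpha_i}(\lambda)\,x^{s_i\lambda}+\delta_i\,\frac{x^{\lambda-\lfloor\alpha_i(\lambda)/m_i\rfloor m_i\alpha_i^\vee}-x^\lambda}{x^{m_i\alpha_i^\vee}-1},\\
\kappa^m_\alpha(\lambda)=-t_\alpha\,g_{-\mathbf B(\lambda,\alpha^\vee)}(\alpha).
\end{gathered}
\end{equation}
The signs are such that $n=1$ gives $\pi$. In the metaplectic setting, $\cH$ and $C^0_{\Lambda^m}$ always refer to $(\Phi^m,\Lambda^m)$. For $GL_r$ we take $\Lambda=\Z^r$, $\alpha_i^\vee=e_i-e_{i+1}$, $\mathbf B$ the dot product, and $\Lambda^m=n\Z^r$. Then $m(\alpha)=n$.

The next lemma is known from \cite{SSV2,V}. We include its proof.

\begin{lemma}\label{lem:mono}
Let $w\in W$.
\begin{enumerate}
\item If $c\in C^0_\Lambda$, then $\pi^{qp}(T_w)x^c=h^c(w)x^{wc}$, where $h^c(w)=\prod_{\alpha\in\Pi(w)}\kappa_\alpha(c)$. For $w\in W^c$ we have $h^c(w)=1$.
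\item If $c\in\Lambda\cap C^0_{\Lambda^m}$, then $\pi^{m}(T_w)x^c=h^{m,c}(w)x^{wc}$, where $h^{m,c}(w)=\prod_{\alpha\in\Pi(w)}\kappa^m_\alpha(c)$.
\end{enumerate}
In both cases $T_j$ acts on $x^c$ by $t_j$ for $j\in J_c$.
\end{lemma}

\begin{proof}
Suppose $\ell(s_iw)>\ell(w)$. Then $\beta=w^{-1}\alpha_i$ is positive and $\Pi(s_iw)=\Pi(w)\sqcup\{\beta\}$. The number $\alpha_i(wc)=\beta(c)$ lies in $[0,1)$, respectively $[0,m_i)$. So the fraction in \eqref{eq:qp} or \eqref{eq:met} vanishes at $x^{wc}$, and $T_i$ sends $x^{wc}$ to $\kappa_\beta(c)x^{s_iwc}$, respectively $\kappa^m_\beta(c)x^{s_iwc}$. Induction on $\ell(w)$ gives both formulas. The remaining claims follow from \eqref{eq:Wc} and the case $w=s_j$.
\end{proof}

\subsection{Limits of Macdonald polynomials}\label{sec:mac}
Let $\overline E_y(\mathbf t)$ be the $q\to\infty$ limit of the quasi-polynomial Macdonald polynomial of \cite{SSV2}, under the assumptions made there on the torus parameter. Put $\overline E^\pm_y=\pi^{qp}(\one^\pm)\overline E_y$. All we need is that $\overline E_y=x^y$ for anti-dominant $y$ \cite[Theorem 6.49]{SSV2}.

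Let $\mu\in\Lambda$ be dominant, and let $\hat w\in W^J$ satisfy $\hat w^{-1}\in W^\mu$. The polynomials in Theorem \ref{thm:B} are defined in \cite{V} by
\begin{equation}\label{eq:pJ}
p^{J,+}_{\hat w^{-1}\mu}=\pi(\one_J^+T_{\hat w^{-1}})x^\mu,\qquad
p^{J,-}_{\hat w^{-1}\mu}=\pi(\one_J^-T_{\hat w}^{-1})x^{-\mu}.
\end{equation}
Up to normalization and inversion of variables and parameters, they are limits of the polynomials of \cite{BDF}.

\subsection{Whittaker functions}\label{sec:whit}
Take $\F=\mathbb C$, $t_\alpha=v^{1/2}$ and $g_j(\alpha)=g_j$, and write $\y$ for $x$. Fix $\rho\in\Lambda$ with $\alpha_i(\rho)=1$ for all $i$. The non-metaplectic and metaplectic Demazure-Whittaker operators are
\begin{align*}
\cT_i&=-v^{-1/2}\pi(T_i)=\frac{\y^{\alpha_i^\vee}-v^{-1}}{1-\y^{\alpha_i^\vee}}\,s_i+\frac{v^{-1}-1}{1-\y^{\alpha_i^\vee}},\\
\mathbb T_i&=-v^{1/2}\,\y^{-\rho}\,\iota\,\pi^m(T_i^{-1})\,\iota\,\y^{\rho}.
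\end{align*}
Products along reduced words define $\cT_w$ (denoted $\cT_{w,v^{1/2}}$ in \cite{V}) and $\mathbb T_w$. Thus
\begin{equation}\label{eq:DW}
\pi(T_w)=(-v^{1/2})^{\ell(w)}\cT_w,\qquad \pi(\one_J^-)=\sum_{u\in W_J}\cT_u .
\end{equation}
The $p$-adic functions enter only through the following two evaluations, which we normalize as in \cite{V}.

\begin{enumerate}
\item[(W1)] (\cite[Section 3]{BBBG20}; see also \cite{PP}.) Let the $g_j$ be the normalized Gauss sums of the cover. For $\mu-\rho$ dominant and $\theta\in\Lambda/\Lambda^m$, the value $\tphi_\theta(\y;\varpi^{\rho-\mu};v)$ is the part of $\sum_{w\in W}\mathbb T_w\,\y^{\mu-\rho}$ with exponents in $\theta-\rho+\Lambda^m$.
\smallskip
\item[(W2)] (\cite[Corollary 3.9 and (18)]{BBBG19}, with $v$ replaced by $v^{-1}$.) Let $w\in W^J$ and $w'\in W$. Suppose that $\lambda$ is \emph{$w'$-almost dominant}: for each $i$ we have $\alpha_i(\lambda)\ge-1$, with equality only if ${w'}^{-1}\alpha_i<0$. Then
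\[
\psi^J_w(\y;\varpi^{-\lambda}w';v^{-1})=v^{-\ell(w')}\,\y^{-\rho}\sum_{u\in W_J}\cT_{wu}\cT_{w'}^{-1}\,\y^{\lambda+\rho}.
\]
\end{enumerate}

\section{Matrix coefficients and the anti-involution}\label{sec:core}

Both dualities come from the following identity.

\begin{theorem}\label{thm:rev}
For all $h\in\cH$ and $w\in W$,
\[
\gamma_w(h)=w_0\,\gamma_{w_0}\big(T^{-1}_{(w_0w)^{-1}}\,h^*\big).
\]
\end{theorem}

\begin{proof}
If $\ell(ws_i)>\ell(w)$, then \eqref{eq:right} gives $\gamma_w(hT_i)=\gamma_{ws_i}(h)$ for every $h$. Equivalently, $\gamma_w(h)=\gamma_{ws_i}(hT_i^{-1})$. Applying this along a reduced word $w^{-1}w_0=s_{i_1}\cdots s_{i_k}$ gives
\begin{equation}\label{eq:shift}
\gamma_w(h)=\gamma_{w_0}\big(hT_{i_1}^{-1}\cdots T_{i_k}^{-1}\big)=\gamma_{w_0}\big(hT_{w_0w}^{-1}\big).
\end{equation}
It remains to show that
\begin{equation}\label{eq:top}
\gamma_{w_0}(b)=w_0\,\gamma_{w_0}(b^*)\qquad(b\in\cH).
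\end{equation}
We may take $b=fT_u$. By \eqref{eq:cross}, $b^*=T_{u^{-1}}f$ equals $(u^{-1}f)T_{u^{-1}}$ plus terms $f_zT_z$ with $\ell(z)<\ell(u)$. So both sides of \eqref{eq:top} are $f$ if $u=w_0$, and both are $0$ otherwise.
\end{proof}

For $w,\hat w\in W$, define operators on $\F[\Lambda]$ by
\begin{align*}
A^{J,+}_{w,\hat w}&=t(w_0)\,w_0\,\pi\big(T^{-1}_{(w_0w)^{-1}}\one^+_JT_{\hat w^{-1}}\big),\\
A^{J,-}_{w,\hat w}&=(-1)^{\ell(w)+\ell(\hat w)}\,\frac{t(w_0(W_J))^2}{t(w_0)}\,\iota w_0\,\pi\big(T_{w_0w}\one^-_JT_{\hat w}^{-1}\big)\,\iota .
\end{align*}

\begin{theorem}\label{thm:main}
Let $\xi$ be a vector in any $\cH$-module such that $T_j\xi=t_j\xi$ for all $j\in J$. For $f\in\F[\Lambda]$ and $\hat w\in W$,
\[
\one^\pm fT_{\hat w}\,\xi=\sum_{w\in W^J}\big(A^{J,\pm}_{w,\hat w}f\big)\,T_w\xi .
\]
\end{theorem}

\begin{proof}
For every $h\in\cH$ we have
\begin{equation}\label{eq:xi}
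h\xi=\sum_{w\in W^J}\gamma_w(h\one_J^+)\,T_w\xi .
\end{equation}
Indeed, both sides are left $\F[\Lambda]$-linear in $h$. For $h=T_zT_u$ with $z\in W^J$ and $u\in W_J$, both equal $t(u)T_z\xi$, because $h\one_J^+=t(u)\sum_{u'\in W_J}t(u')T_{zu'}$.

Now take $h=\one^\pm fT_{\hat w}$ and put $a=T^{-1}_{(w_0w)^{-1}}\one^+_JT_{\hat w^{-1}}$. Theorem \ref{thm:rev} and \eqref{eq:poly} give
\[
\gamma_w(h\one_J^+)=w_0\,\gamma_{w_0}(af\,\one^\pm)=
\begin{cases}
\epsilon_+(w_0)\,w_0\,\pi(a)f&\text{for the sign }+,\\
\epsilon_-(w_0)\,w_0\,\iota\pi(a^\sharp)\iota f&\text{for the sign }-.
\end{cases}
\]
This is $A^{J,\pm}_{w,\hat w}f$, since $a^\sharp=(-1)^{\ell(w_0w)+\ell(\hat w)}\,t(w_0(W_J))^2\,T_{w_0w}\one_J^-T_{\hat w}^{-1}$ by \eqref{eq:sym}.
\end{proof}

With $J=\emptyset$ and $\xi=1\in\cH$, this is \cite[Theorem 4.6]{V}. With $\xi=x^c$, Lemma \ref{lem:mono} turns it into the following statement, which contains \cite[Theorems 5.1, 5.3, 6.1 and 6.2]{V}.

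\begin{corollary}\label{cor:main}
For $c$ as in parts (1) and (2) of Lemma \ref{lem:mono}, respectively, we have
\begin{align}
\pi^{qp}(\one^\pm fT_{\hat w})x^c&=\sum_{w\in W^c}\big(A^{J_c,\pm}_{w,\hat w}f\big)\,x^{wc}&&(f\in\F[\Lambda]),\label{eq:mainqp}\\
\pi^{m}(\one^\pm fT_{\hat w})x^c&=\sum_{w\in W^c}h^{m,c}(w)\big(A^{J_c,\pm}_{w,\hat w}f\big)\,x^{wc}&&(f\in\F[\Lambda^m]).\label{eq:mainmet}
\end{align}
In \eqref{eq:mainmet}, the operators $A^{J_c,\pm}_{w,\hat w}$ are those of $(\Phi^m,\Lambda^m)$.
\end{corollary}

\section{Duality for (anti-)symmetric quasi-polynomials}\label{sec:qp}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:mono}, $x^y=\pi^{qp}(x^\mu T_{\hat w})x^c$. So the first two formulas are \eqref{eq:mainqp} with $f=x^\mu$.

The other two are the same formulas in different notation, as we now check. Let $y$ be dominant. Since $|\alpha(\hat wc)|<1$ for all roots $\alpha$, the element $\mu$ is dominant. If $\alpha\in\Pi(\hat w^{-1})$, then $-\hat w^{-1}\alpha\in\Pi(\hat w)$. Hence $\alpha(\hat wc)<0$ by \eqref{eq:Wc}, and so $\alpha(\mu)>0$. Thus $\hat w^{-1}\in W^\mu$, and \eqref{eq:pJ} applies to $\mu$ and $\hat w$. It therefore suffices to show that
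\begin{equation}\label{eq:inv}
\iota\overline E^\pm_{-y}(\mathbf t^{-1})=t(w_0)^{\mp2}\,p_y^\pm .
\end{equation}

Let a tilde denote inversion of $\mathbf t$. For any $y'\in E$, put $k=\alpha_i(y')$, $\kappa=\kappa_{\alpha_i}(y')$ and $X=x^{\alpha_i^\vee}$. From \eqref{eq:qp},
\begin{align*}
\iota\,\tilde\pi^{qp}(T_i)\,\iota\, x^{y'}&=\kappa^{-1}x^{s_iy'}+\delta_i\,\frac{X^{1-\lceil k\rceil}-X}{X-1}\,x^{y'},\\
\pi^{qp}(T_i^{-1})\,x^{y'}&=\kappa\, x^{s_iy'}+\delta_i\,\frac{X^{-\lfloor k\rfloor}-X}{X-1}\,x^{y'}.
\end{align*}
For $k\notin\Z$ the right-hand sides agree term by term. For $k\in\Z$ their difference is $(t_i^{-1}-t_i+\delta_i)x^{s_iy'}=0$. Consequently
\[
\iota\,\tilde\pi^{qp}(\tilde{\one}^\pm)\,\iota=\pi^{qp}\big((\one^\mp)^\sharp\big)=t(w_0)^{\mp2}\,\pi^{qp}(\one^\pm).
\]
Applying this to $x^y$ gives \eqref{eq:inv}, because $\overline E_{-y}=x^{-y}$.
\end{proof}

\section{Duality for Whittaker functions}\label{sec:met}

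We work in the setting of Section \ref{sec:whit} and begin with an arbitrary root system. The following is \cite[Theorem 6.4]{V}; our $d$, $w'$, $w$, $\eta$ are written there as $-w_0c$, $w_0\hat ww_0$, $\tilde w^cw_0$, $w_0\eta$.

\begin{theorem}\label{thm:arb}
Let $\mu-\rho$ be dominant. Suppose that $\mu=\eta-w'd$ with $\eta\in\Lambda^m$, $d\in\Lambda\cap C^0_{\Lambda^m}$ and $w'\in W^d$. Then $\tphi_\theta(\y;\varpi^{\rho-\mu};v)$ is zero unless $\theta\in-Wd+\Lambda^m$. For $\theta=-w_0wd$ with $w_0w\in W^d$,
\[
w_0\big(\y^{\rho-\theta}\,\tphi_\theta(\y;\varpi^{\rho-\mu};v)\big)=C\,\cT_w\sum_{u\in W_d}\cT_u\,\cT_{w'}^{-1}\,\y^\eta .
\]
Here the $\cT_i$ are the non-metaplectic operators of the root system $\Phi^m$, and $C$ is given by \eqref{eq:C} with $d$ in place of $\bc$.
\end{theorem}

\begin{proof}
By definition, $\sum_w\mathbb T_w=\y^{-\rho}\,\iota\,\pi^m\big((\one^+)^\sharp\big)\,\iota\,\y^\rho$. So by (W1) and \eqref{eq:sym}, $\y^\rho\tphi_\theta$ is the part of $v^{\ell(w_0)}\iota\pi^m(\one^-)\y^{-\mu}$ with exponents in $\theta+\Lambda^m$. Lemma \ref{lem:mono} gives $\y^{-\mu}=h^{m,d}(w')^{-1}\pi^m(\y^{-\eta}T_{w'})\y^d$. Hence, by \eqref{eq:mainmet},
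\[
v^{\ell(w_0)}\,\iota\pi^m(\one^-)\y^{-\mu}=v^{\ell(w_0)}\sum_{z\in W^d}\frac{h^{m,d}(z)}{h^{m,d}(w')}\,\big(\iota A^{J_d,-}_{z,w'}\,\y^{-\eta}\big)\,\y^{-zd}.
\]
The summands are supported on the distinct cosets $-zd+\Lambda^m$. This proves the vanishing statement. The summand with $z=w_0w$ gives
\[
w_0\big(\y^{\rho-\theta}\tphi_\theta\big)=(-1)^{\ell(w_0w)+\ell(w')}\,v^{\ell(w_0)/2+\ell(w_0(W_d))}\,\frac{h^{m,d}(w_0w)}{h^{m,d}(w')}\,\pi\big(T_w\one^-_{J_d}T_{w'}^{-1}\big)\y^\eta .
\]
Substituting \eqref{eq:DW} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The function is a Laurent polynomial in $\y^n$ by (W1). Define $\bc$ and $w'$ from $\mu$ as in the statement, and put $d=\bc-(n,\dots,n)$. Its entries decrease weakly and lie in $\{1-n,\dots,0\}$, so $d\in C^0_{\Lambda^m}$. Also $W_d=W_{\bc}$ and $h^{m,d}=h^{m,\bc}$. The vector $-w'd$ is the least nonnegative residue of $\mu$ modulo $n$. Hence $\mu=\eta-w'd$ with $\eta=n\lfloor\mu/n\rfloor=n(\lambda+\rho)$. The condition $\theta\in-Wd+n\Z^r$ says that $\theta$ is a permutation of $\mu$ modulo $n$, and in that case $\lfloor\theta\rfloor_n=-w_0wd$. The substitution $\y\mapsto\y^{1/n}$ turns the operators $\cT_i$ of $\Phi^m$ into those of $\Phi$. So Theorem \ref{thm:arb} gives the vanishing statement and the first equality.

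For the second equality, \eqref{eq:sym} and \eqref{eq:DW} give
\[
\cT_w\sum_{u\in W_{\bc}}\cT_u=v^{-\ell(w_{\bc})}\sum_{u\in W_{\bc}}\cT_{w^{\bc}u}.
\]
It now follows from (W2), provided that $\lambda$ is $w'$-almost dominant. Since $\lfloor\mu/n\rfloor$ is weakly decreasing, $\alpha_i(\lambda)\ge-1$. If equality holds, then $\alpha_i(\eta)=0$, so $({w'}^{-1}\alpha_i)(d)=-\alpha_i(\mu)<0$. As $d$ is dominant, this forces ${w'}^{-1}\alpha_i<0$.
\end{proof}

\begin{remark}
The two ends of a product play equal roles in Section \ref{sec:core}. By \eqref{eq:shift} and \eqref{eq:top}, for all $I$, $J$, all $z,w\in W$ and all $h\in\cH$,
\[
\gamma_w\big(T^{-1}_{(w_0z)^{-1}}\one_I^-\,h\,\one_J^+\big)=w_0\,\gamma_z\big(T^{-1}_{(w_0w)^{-1}}\one_J^+\,h^*\,\one_I^-\big).
\]
This exchanges two arbitrary parabolic subgroups, whereas the results above use only $W_I=W$. It may be relevant to the duality for metaplectic parahoric Whittaker functions asked about in \cite[Remark 6.6]{V}. We do not carry out that translation here.
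\end{remark}

\end{document}
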